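\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\oQ}{\overline Q}
\newcommand{\Ca}{\mathcal C^{\alpha}}
\newcommand{\Cb}{\mathcal C^{2+\alpha}}
\newcommand{\dn}{\partial_{\nu(a)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Gauge uniqueness by the maximum principle]
{Determining the gauge class for reaction-diffusion equations
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

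\begin{document}

\begin{abstract}
Kian, Liimatainen and Lin proved that the Dirichlet-to-Neumann map of a
semilinear parabolic equation determines an analytic nonlinearity up to a
gauge, both for time-dependent simple metrics and for partial data in $\R^n$.
We give a short proof of both theorems in their full generality. It uses one
linearization and one estimate, a pointwise comparison of exponentially growing
solutions with an explicit barrier. This comparison replaces the weighted energy
estimate, the solutions of the adjoint equation and the Carleman estimate of
the earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

How much of the reaction law of a diffusion process is visible from the
boundary, when no solution is known inside the medium? Kian, Liimatainen and
Lin answered this question in \cite{KLL}. The purpose of this article is to
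give a simpler proof of their answer.

We first fix the setting. Let $T>0$ and let $\Omega\subset\R^n$, $n\geq2$, be a
bounded connected open set with smooth boundary and outward unit normal $\nu$.
Write $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Given a
positive function $\rho\in C^\infty(\oQ)$ and a symmetric positive definite
matrix field $a\in C^\infty(\oQ;\R^{n\times n})$, put
\[
Lu:=\rho\,\partial_tu-\operatorname{div}(a\nabla u),\qquad
\dn u:=a\nu\cdot\nabla u,
\]
where $\nabla$ and $\operatorname{div}$ are Euclidean and act in $x$. The
process is modeled by
\begin{equation}\label{eq1}
\begin{cases}
Lu+b(t,x,u)=0&\text{in }Q,\\
u=f&\text{on }\Sigma,\\
u(0,\cdot)=0&\text{in }\Omega,
\end{cases}
\end{equation}
and the measurements by the Dirichlet-to-Neumann map (DN map)
$\mathcal N_b:f\mapsto\dn u|_\Sigma$.
\begin{itemize}
\item \textbf{Inverse problem (IP):} With $a$ and $\rho$ known, does
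$\mathcal N_b$ determine $b$?
\end{itemize}
In models of population growth or combustion, this asks whether the rate of
reaction can be found from the flux produced by prescribed boundary densities
or temperatures.

The study of (IP) by linearization goes back to Isakov \cite{Is}. Choulli and
Kian \cite{CK} proved stability estimates, and Kian and Uhlmann \cite{KU}
recovered terms $b(t,x,u)$ with the initial value fixed at zero, assuming among
other things that $b(t,x,0)=0$. For elliptic equations we refer to
\cite{Sun,LL,JNS}.

Without a normalization such as $b(t,x,0)=0$ the answer to (IP) is negative,
for a reason noticed by Sun \cite{Sun} in the elliptic case. Suppose that
\begin{equation}\label{gauge1}
\varphi(0,\cdot)=0\ \text{ in }\Omega,\qquad \varphi=\dn\varphi=0\ \text{ on }\Sigma,
\end{equation}
and set
\begin{equation}\label{gauge2}
S_\varphi b(t,x,\mu):=b(t,x,\mu+\varphi(t,x))+L\varphi(t,x).
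\end{equation}
If $u$ solves \eqref{eq1}, then $u-\varphi$ solves the same problem with
$S_\varphi b$ in place of $b$, and it has the same flux. Hence
$\mathcal N_{S_\varphi b}=\mathcal N_b$.

\begin{definition}[Gauge class]
The gauge class of $b$ consists of the functions $S_\varphi b$, where
$\varphi\in C^{1+\frac\alpha2,2+\alpha}(\oQ)$ satisfies \eqref{gauge1}. Here
$\alpha\in(0,1)$ is fixed throughout.
\end{definition}

The problem solved in \cite{KLL} is therefore the following.
\begin{itemize}
\item \textbf{Inverse problem (IP1):} Do full or partial measurements of
$\mathcal N_b$ determine the gauge class of $b$?
\end{itemize}

\section{Main results}\label{sec_results}

We begin with the notation and the classical results that will be used, and
then state the two theorems.

\subsection{Preliminary properties}\label{sec_prelim}

We abbreviate the parabolic H\"older spaces as
$\Ca=C^{\frac\alpha2,\alpha}(\oQ)$ and $\Cb=C^{1+\frac\alpha2,2+\alpha}(\oQ)$.
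All functions are real valued, and solutions are understood to lie in $\Cb$.
Dirichlet data belong to the Banach space
\[
\mathcal K_0:=\{h\in C^{1+\frac\alpha2,2+\alpha}([0,T]\times\partial\Omega):\
h(0,\cdot)=\partial_th(0,\cdot)=0\},
\]
whose open balls are denoted by $\mathbb B(f_0,\epsilon)$. We write
$\mathbb A(\R;\Ca)$ for the real analytic maps from $\R$ to $\Ca$, and we
consider nonlinearities with
\begin{equation}\label{b}
b\in\mathbb A(\R;\Ca),\qquad b(0,x,0)=0\quad\text{for }x\in\partial\Omega.
\end{equation}
If \eqref{eq1} has a solution for one $f_0\in\mathcal K_0$, then $\mathcal N_b$
is defined on some ball $\mathbb B(f_0,\epsilon)$; see Proposition
\ref{p_forward}.

A compact Riemannian manifold $M$ with boundary is \emph{simple} if
$\partial M$ is strictly convex and every exponential map $\exp_x$, $x\in M$,
is a diffeomorphism from its maximal domain onto $M$.

We quote three classical results.

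\medskip\noindent
\textbf{(S) Schauder theory} \cite[Chapter IV, Theorem 5.2]{LSU}. \emph{Let
$q,F\in\Ca$ with $F(0,\cdot)=0$ on $\partial\Omega$, and let
$h\in\mathcal K_0$. Then
\begin{equation}\label{lin}
(L+q)v=F\ \text{ in }Q,\qquad v=h\ \text{ on }\Sigma,\qquad v(0,\cdot)=0
\end{equation}
has a unique solution $v\in\Cb$, which depends continuously on $(F,h)$.}

\smallskip\noindent
When $F=0$ we write $\Lambda_qh:=\dn v|_\Sigma$.

\medskip\noindent
\textbf{(M) Maximum principle} \cite[Chapter 2]{Fr}. \emph{Let $q\in C(\oQ)$
and $v\in\Cb$. If $(L+q)v\geq0$ in $Q$, and $v\geq0$ on $\Sigma$ and at $t=0$,
then $v\geq0$. If moreover $v$ vanishes at a point $(t_1,x_1)\in Q$, then $v=0$
on $[0,t_1]\times\overline\Omega$.}

\smallskip\noindent
No sign condition on $q$ is needed, since $v$ may be replaced by
$e^{-\lambda t}v$.

\medskip\noindent
\textbf{(X) Injectivity of the geodesic ray transform}
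\cite[Lemma 5.1 with $\lambda=0$]{DKS}. \emph{Let $M$ be a simple manifold of
dimension $n\geq2$, and let $F\in L^\infty(M)$ vanish near $\partial M$.
Suppose that for every $y\in\partial M$, in polar normal coordinates
$(r,\theta)$ centered at $y$,
\[
\int_MF(r,\theta)\,\eta(\theta)\,dr\,d\theta=0\qquad
\text{for all }\eta\in C^\infty(\Sn).
\]
Then $F=0$ almost everywhere.}

\smallskip\noindent
This theorem originates in the work of Mukhometov \cite{Mu}. It is quoted in
the same role in \cite{KLL}.

\subsection{Resolution of (IP1)}

The first theorem is proved under the geometric hypothesis of \cite{KLL}.

\begin{assumption}\label{simple}
There is a smooth bounded domain $\Omega_1\supset\overline\Omega$ such that
$\rho$ and $a$ have smooth positive extensions to
$[0,T]\times\overline\Omega_1$, and $\overline\Omega_1$ is simple for each of
the metrics $g(t):=\rho(t,\cdot)\,a(t,\cdot)^{-1}$, $t\in[0,T]$.
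\end{assumption}

\begin{Thm}[{\cite[Theorem 2.1]{KLL}}]\label{t1}
Let Assumption \ref{simple} hold and let $b_1,b_2$ satisfy \eqref{b}. Let
$f_0\in\mathcal K_0$ be such that \eqref{eq1} with $f=f_0$ has a solution both
for $b=b_1$ and for $b=b_2$. If, for some $\epsilon>0$,
\begin{equation}\label{t1a}
\mathcal N_{b_1}(f)=\mathcal N_{b_2}(f),\qquad f\in\mathbb B(f_0,\epsilon),
\end{equation}
then $b_1=S_\varphi b_2$ for some $\varphi\in\Cb$ satisfying \eqref{gauge1}.
\end{Thm}

\begin{remark}
Analyticity enters only at the last step. If $b_j\in C^\infty(\R;\Ca)$, the
proof shows that for every $(t,x)\in Q$ the functions $b_1(t,x,\cdot)$ and
$S_\varphi b_2(t,x,\cdot)$ agree on an open interval containing the value at
$(t,x)$ of the solution for $b_1$ and $f_0$. For elliptic equations, local
results of this kind are proved in \cite{JNS}.
\end{remark}

The second theorem concerns partial data. For
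$y\in\R^n\setminus\overline\Omega$ let
\[
\Gamma_-(y):=\{x\in\partial\Omega:\ (x-y)\cdot\nu(x)\leq0\}.
\]

\begin{Thm}\label{t2}
Let $a=\mathrm{Id}$ and $\rho=1$, and let $b_1,b_2,f_0$ be as in Theorem
\ref{t1}. Let $x_0\in\R^n\setminus\overline\Omega$ and let $\tilde\Gamma$ be a
neighborhood of $\Gamma_-(x_0)$ in $\partial\Omega$. If, for some $\epsilon>0$,
\begin{equation}\label{t2a}
\mathcal N_{b_1}(f)=\mathcal N_{b_2}(f)\ \text{ on }(0,T)\times\tilde\Gamma,
\qquad f\in\mathbb B(f_0,\epsilon),
\end{equation}
then $b_1=S_\varphi b_2$ for some $\varphi\in\Cb$ that vanishes at $t=0$ and on
$\Sigma$, and satisfies $\partial_\nu\varphi=0$ on $(0,T)\times\tilde\Gamma$.
\end{Thm}

This is \cite[Theorem 2.2]{KLL}, without the hypotheses made there that
$n\geq3$ and that $\Omega$ is simply connected.

\subsection{Comments about the results}

The proof in \cite{KLL} has a nonlinear part and a linear part. The nonlinear
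part is an induction over linearizations of all orders, which rests on the
density of products of arbitrarily many solutions. It can be shortened by a
known argument: one linearizes once at each point of a curve of boundary values
and integrates along the curve. Section \ref{sec_thm1} does this. It adapts
\cite[Section 2]{KU} to the presence of a gauge, and the method is due to
\cite{Is,KU}.

The main simplification is in the linear part, which recovers $q$ from
$\Lambda_q$. The existing proofs in this geometry follow Feizmohammadi
\cite{Fe}; see \cite[Section 5]{KLL}. They construct geometric optics solutions
for both the equation and its adjoint, and bound the remainders by a weighted
energy estimate. In \cite{KLL} the integral identity must also be extended from
H\"older to Sobolev solutions. For partial data one needs in addition a
Carleman estimate with boundary terms. This is so in \cite{KLL}, and also in
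the recent work of Buisson \cite{Bu}, which already covers the linear partial
data problem in dimension two.

We keep the phase and the leading amplitude of \cite{Fe,KLL}, but use none of
these estimates. Since the phase is real, the conjugated operator is a
parabolic operator with a large real drift, and the maximum principle applies
to it. Any nonnegative function that strictly decreases along the rays is then
a barrier, and it bounds the remainder pointwise (Lemma \ref{l_barrier}). One
integration by parts against an explicit smooth function now produces the ray
transform, so the adjoint equation is never solved. For partial data we choose
a barrier that vanishes on the unobserved part of the boundary. The same bound
then controls the unknown flux. Barriers for equations with a large drift are
classical in singular perturbation theory, see for instance \cite{EJ}. To our
knowledge they have not been used in this way for (IP1).

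The gauge breaking results of \cite{KLL} are deduced there from the two
theorems above, and we do not revisit them.

\subsection{Outline of the paper}

Section \ref{sec_forward} treats the forward problem and its linearization.
Section \ref{sec_thm1} reduces Theorem \ref{t1} to a linear statement,
Proposition \ref{p_lin}, which is proved in Section \ref{sec_go}. This
completes the proof of Theorem \ref{t1}. Theorem \ref{t2} is proved in Section
\ref{sec_thm2}, with the help of an elementary lemma established in Appendix
\ref{sec_app}.

\section{The forward problem and first order linearization}\label{sec_forward}

The following standard fact is what defines the DN map (compare
\cite[Proposition 3.1]{KLL}). We include its proof.

\begin{prop}\label{p_forward}
Let $b$ satisfy \eqref{b}, and suppose that \eqref{eq1} has a solution for
$f=f_0\in\mathcal K_0$. Then there is $\epsilon>0$ such that \eqref{eq1} has a
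unique solution $u_f$ for each $f\in\mathbb B(f_0,\epsilon)$, and
$f\mapsto u_f\in\Cb$ is $C^1$. Its derivative at $f$ in the direction
$h\in\mathcal K_0$ is the solution of \eqref{lin} with $F=0$ and
$q=\partial_\mu b(\cdot,u_f)$. In particular,
\begin{equation}\label{dN}
\mathcal N_b'(f)=\Lambda_{\partial_\mu b(\cdot,u_f)}.
\end{equation}
\end{prop}

\begin{proof}
The difference of two solutions solves \eqref{lin} with $F=0$, $h=0$ and a
continuous $q$, so uniqueness follows from (M).

Since $b\in C^\infty(\R;\Ca)$, each map $u\mapsto\partial_\mu^kb(\cdot,u)$
sends bounded subsets of the Banach algebra $\Ca$ to bounded subsets. By
Taylor's formula, $u\mapsto b(\cdot,u)$ is therefore $C^1$ on $\Ca$. By
\eqref{b}, $\mathcal G(u):=(Lu+b(\cdot,u),\,u|_\Sigma)$ is then a $C^1$ map
\[
\{u\in\Cb:\ u(0,\cdot)=0,\ u|_\Sigma\in\mathcal K_0\}\longrightarrow
\{F\in\Ca:\ F(0,\cdot)|_{\partial\Omega}=0\}\times\mathcal K_0 .
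\]
Its derivative $\mathcal G'(u)v=(Lv+\partial_\mu b(\cdot,u)v,\,v|_\Sigma)$ is
an isomorphism by (S). The inverse function theorem at $u_{f_0}$ gives
$u_f=\mathcal G^{-1}(0,f)$, together with the formula for its derivative.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec_thm1}

We deduce the theorem from its linear case, whose proof is given in Section
\ref{sec_go}.

\begin{prop}\label{p_lin}
Let Assumption \ref{simple} hold and let $q_1,q_2\in\Ca$. If
$\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
For $s$ in a small open interval $I$ around $0$, let $u_{j,s}$ be the solution
of \eqref{eq1} with $b=b_j$ and $f=f_0+st^2$. Put
$q_{j,s}:=\partial_\mu b_j(\cdot,u_{j,s})\in\Ca$.

\smallskip
\textbf{Step 1. The linearized equations agree.}
Differentiating \eqref{t1a} at $f_0+st^2$ and using \eqref{dN}, we get
$\Lambda_{q_{1,s}}=\Lambda_{q_{2,s}}$. By Proposition \ref{p_lin},
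\begin{equation}\label{qq}
q_{1,s}=q_{2,s},\qquad s\in I.
\end{equation}

\smallskip
\textbf{Step 2. The gauge.}
By \eqref{qq} and Proposition \ref{p_forward}, $\partial_su_{1,s}$ and
$\partial_su_{2,s}$ solve the same problem \eqref{lin}, with $F=0$ and $h=t^2$.
They are thus equal, and by (M) they are strictly positive in $Q$. In
particular $\varphi:=u_{2,s}-u_{1,s}$ does not depend on $s$. It satisfies
\eqref{gauge1} by \eqref{t1a}, and
\[
b_1(\cdot,u_{1,s})=-Lu_{1,s}=-Lu_{2,s}+L\varphi
=b_2(\cdot,u_{1,s}+\varphi)+L\varphi=S_\varphi b_2(\cdot,u_{1,s}).
\]
Fix $(t,x)\in Q$. Since $\partial_su_{1,s}(t,x)>0$, the values $u_{1,s}(t,x)$,
$s\in I$, fill an open interval. The analytic functions $b_1(t,x,\cdot)$ and
$S_\varphi b_2(t,x,\cdot)$ agree on this interval, hence on $\R$. By
continuity, $b_1=S_\varphi b_2$ on $\oQ\times\R$.
\end{proof}

\section{Proof of Proposition \ref{p_lin}}\label{sec_go}

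We fix $q_1,q_2\in\Ca$ and a point $y$. So that the results can be reused in
Section \ref{sec_thm2}, we allow either of two situations: Assumption
\ref{simple} holds and $y\in\partial\Omega_1$; or $a=\mathrm{Id}$, $\rho=1$ and
$y\in\R^n\setminus\overline\Omega$.

\subsection{Construction of geometric optics solutions}

For each $t$, let $(r,\theta)\in(0,\infty)\times\Sn$ be the polar normal
coordinates of $g(t)=\rho a^{-1}$ centered at $y$, that is,
$x=\exp_y^{g(t)}\big(r\,g(t,y)^{-1/2}\theta\big)$. By simplicity and the
inverse function theorem, $r$ and $\theta$ are smooth functions of
$(t,x)\in[0,T]\times\Omega_1$. In the second situation they are the usual polar
coordinates on $\R^n\setminus\{y\}$. We write $dx=J\,dr\,d\theta$, where $J$ is
smooth and positive on $\oQ$.

Let $\psi(t,x):=r$. By the Gauss lemma, the gradient $\rho^{-1}a\nabla\psi$ of
$\psi$ in the metric $g(t)$ equals $\partial_r$. Thus the vector field
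$Y:=a\nabla\psi$ satisfies
\begin{equation}\label{eik}
Y=\rho\,\partial_r,\qquad Y\psi=a\nabla\psi\cdot\nabla\psi=\rho .
\end{equation}
Choose $0<r_0<\min_{\oQ}\psi$ and define $\sigma\in C^\infty(\oQ)$ by
integrating along the rays from $y$:
\[
\sigma(t,r,\theta):=\int_{r_0}^r\frac{L\psi}{2\rho}(t,r',\theta)\,dr',
\qquad\text{so that}\qquad 2Y\sigma=L\psi .
\]
For $\tau>0$ set
\[
E:=e^{\tau^2t+\tau\psi+\sigma},\qquad P_jw:=e^{-\sigma}(L+q_j)(e^\sigma w).
\]
The operators $P_j$ do not depend on $\tau$, and
\begin{equation}\label{conj}
E^{-1}(L+q_j)(Ew)=P_jw-2\tau Yw .
\end{equation}
Indeed, for $\Phi=\tau^2t+\tau\psi$ and any $U\in\Cb$ the product rule gives
\[
e^{-\Phi}L(e^\Phi U)=LU-2\tau YU+\tau(L\psi)U+\tau^2(\rho-Y\psi)U .
\]
The last term vanishes by \eqref{eik}. Taking $U=e^\sigma w$ and using
$2Y\sigma=L\psi$, we obtain \eqref{conj}.

Let $v_j\in\Cb$ be the solution of \eqref{lin} with $q=q_j$, $F=0$ and
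\[
h=t^2E|_\Sigma\in\mathcal K_0,
\]
and write $v_j=Ew_j$. Then $w_j=t^2$ on $\Sigma$ and at $t=0$, and
$(P_j-2\tau Y)w_j=0$. We call $\beta\in C^\infty(\oQ)$ a \emph{barrier} if
\[
\beta\geq0\quad\text{and}\quad Y\beta<0\qquad\text{on }\oQ .
\]
For example, $e^{-\psi}$ is a barrier by \eqref{eik}.

\begin{lem}\label{l_barrier}
If $\beta$ is a barrier, there is a constant $C$ such that, for all large
$\tau$,
\[
|w_j-t^2|\leq\frac C\tau\,\beta\quad\text{on }\oQ,\qquad j=1,2.
\]
\end{lem}

\begin{proof}
Let $c:=\min_{\oQ}(-Y\beta)>0$. For large $\tau$ we have
$(P_j-2\tau Y)\beta\geq c\tau$. Since $Y$ acts only in $x$, the function
$(P_j-2\tau Y)(w_j-t^2)=-P_j(t^2)$ does not depend on $\tau$. Choose $C$ so
that $|P_j(t^2)|\leq cC$ for $j=1,2$. By \eqref{conj}, the functions
\[
V_\pm:=E\big(C\tau^{-1}\beta\pm(w_j-t^2)\big)
\]
satisfy $(L+q_j)V_\pm\geq0$. They are nonnegative on $\Sigma$ and at $t=0$, so
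$V_\pm\geq0$ by (M).
\end{proof}

\subsection{Completion of the proof of Proposition \ref{p_lin}}

\begin{lem}\label{l_ray}
Let $\beta$ be a barrier. Suppose that, for every $h\in\mathcal K_0$, we have
$\Lambda_{q_1}h=\Lambda_{q_2}h$ at the points of $\Sigma$ where $\beta>0$. Then
\begin{equation}\label{ray}
\int_\Omega\frac{q_1-q_2}{\rho}(t,r,\theta)\,\eta(\theta)\,dr\,d\theta=0,
\qquad t\in(0,T),\quad\eta\in C^\infty(\Sn).
\end{equation}
\end{lem}

\begin{proof}
The difference $z:=w_1-w_2$ vanishes on $\Sigma$, and
\begin{equation}\label{z}
P_1z-2\tau Yz=(q_2-q_1)w_2,\qquad |z|\leq2C\tau^{-1}\beta\qquad\text{on }\oQ .
\end{equation}
We claim that $\dn z=O(\tau^{-1})$ uniformly on $\Sigma$. At a point where
$\beta>0$, the hypothesis gives $\dn z=E^{-1}\dn(v_1-v_2)=0$. At a point
$(t,x)\in\Sigma$ where $\beta=0$, evaluate the inequality in \eqref{z} at the
interior point $(t,x-\delta a\nu)$, divide by $\delta$ and let
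$\delta\downarrow0$. This gives $|\dn z|\leq2C\tau^{-1}|\dn\beta|$, and the
claim follows.

For $\chi\in C_0^\infty(0,T)$, let
\[
\phi:=\frac{\chi(t)\,\eta(\theta)}{\rho J}\in C^\infty(\oQ).
\]
By \eqref{eik},
$\operatorname{div}(\phi Y)=J^{-1}\partial_r(J\rho\phi)=0$. As $z=0$ on
$\Sigma$, it follows that $\int_Q\phi\,Yz\,dx\,dt=0$. Multiplying the equation
in \eqref{z} by $\phi$ and integrating by parts, we thus find
\[
\int_Q(q_2-q_1)w_2\,\phi\,dx\,dt
=\int_Qz\,P_1^*\phi\,dx\,dt-\int_\Sigma\phi\,\dn z\,dS\,dt,
\]
where $P_1^*$ is the formal adjoint of $P_1$. The functions $\phi$ and
$P_1^*\phi$ are bounded and independent of $\tau$, so the right-hand side is
$O(\tau^{-1})$. On the left, $w_2\to t^2$ uniformly as $\tau\to\infty$, by
Lemma \ref{l_barrier}. Therefore
\[
\int_0^Tt^2\chi(t)\left(\int_\Omega\frac{q_2-q_1}{\rho}\,\eta(\theta)\,
\frac{dx}J\right)dt=0 .
\]
The inner integral is continuous in $t$ and $\chi$ is arbitrary, which proves
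\eqref{ray}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_lin}]
Lemma \ref{l_ray} with $\beta=e^{-\psi}$ gives \eqref{ray} for every
$y\in\partial\Omega_1$. For each $t\in(0,T)$, apply (X) on
$(\overline\Omega_1,g(t))$ to the function $\rho^{-1}(q_1-q_2)(t,\cdot)$,
extended by zero outside $\Omega$. We conclude that $q_1=q_2$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec_thm2}

In this section $a=\mathrm{Id}$ and $\rho=1$, so that $\psi=|x-y|$,
$Y=(x-y)/|x-y|$ and $J=|x-y|^{n-1}$. The role of (X) is taken by the following
lemma. It goes back to M.~Riesz \cite{Ri}; see also \cite{IM}. A proof is given
in Appendix \ref{sec_app}.

\begin{lem}\label{l_riesz}
Let $F\in C(\overline\Omega)$ and let $B$ be an open ball with
$\overline B\cap\overline\Omega=\emptyset$. If
$\int_\Omega F(x)|x-y|^{1-n}dx=0$ for all $y\in B$, then $F=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t2}]
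Let $K$ be the closure of $\partial\Omega\setminus\tilde\Gamma$. It is compact,
and $(x-x_0)\cdot\nu(x)>0$ on $K$. Hence there is an open ball $B$ centered at
$x_0$, with $\overline B\cap\overline\Omega=\emptyset$, such that
$K\cap\Gamma_-(y)=\emptyset$ for all $y\in B$.

\smallskip
\textbf{Step 1. A barrier that vanishes on $K$.}
Fix $y\in B$. Take $d\in C^\infty(\overline\Omega)$ with $d>0$ in $\Omega$, and
with $d=0$ and $\nabla d=-\nu$ on $\partial\Omega$. Take
$\zeta\in C^\infty(\R^n)$ with $\zeta\geq0$, $\zeta=0$ on $K$ and $\zeta=1$ on
$\Gamma_-(y)$. The function $D:=d+\zeta$ is nonnegative on $\overline\Omega$
and vanishes on $K$. Any zero $x$ of $D$ lies in
$\partial\Omega\setminus\Gamma_-(y)$ and is a minimum point of $\zeta$, so
\[
YD(x)=-\frac{(x-y)\cdot\nu(x)}{|x-y|}<0 .
\]
Thus $YD<0$ on a neighborhood of the zero set of $D$, while $D$ has a positive
lower bound outside this neighborhood. For large $\lambda$ we therefore have
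$YD-\lambda D<0$ on $\overline\Omega$. Then $\beta:=De^{-\lambda\psi}$ is a
barrier, because $Y\beta=(YD-\lambda D)e^{-\lambda\psi}$. Every point of
$\partial\Omega$ at which $\beta>0$ belongs to $\tilde\Gamma$.

\smallskip
\textbf{Step 2. Conclusion.}
Define $u_{j,s}$ and $q_{j,s}$ as in Section \ref{sec_thm1}. By \eqref{t2a} and
\eqref{dN}, $\Lambda_{q_{1,s}}h=\Lambda_{q_{2,s}}h$ on
$(0,T)\times\tilde\Gamma$ for all $h\in\mathcal K_0$. Lemma \ref{l_ray}, with
the barrier of Step 1 and $\eta=1$, yields
\[
\int_\Omega(q_{1,s}-q_{2,s})(t,x)\,|x-y|^{1-n}\,dx=0,\qquad
t\in(0,T),\quad y\in B .
\]
By Lemma \ref{l_riesz}, \eqref{qq} holds. Step 2 of the proof of Theorem
\ref{t1} now gives $b_1=S_\varphi b_2$ with $\varphi=u_{2,0}-u_{1,0}$. This
function vanishes at $t=0$ and on $\Sigma$, and \eqref{t2a} gives
$\partial_\nu\varphi=0$ on $(0,T)\times\tilde\Gamma$.
\end{proof}

\appendix

\section{Uniqueness for a Riesz potential}\label{sec_app}

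\begin{proof}[Proof of Lemma \ref{l_riesz}]
We have $\Delta_y|x-y|^{-p}=p(p+2-n)|x-y|^{-p-2}$, and the constant is nonzero
for $p\geq n-1$. Applying powers of $\Delta_y$ to the hypothesis, we get
\[
\int_\Omega F(x)\,|x-y|^{1-n}\,\Pi\big(|x-y|^{-2}\big)\,dx=0,\qquad y\in B,
\]
for every polynomial $\Pi$. For fixed $y$, the Weierstrass theorem allows us to
replace $\Pi$ by the function $s\mapsto s^{(1-n)/2}e^{-1/s}$, which is
continuous on $(0,\infty)$. The integrand then becomes $F(x)e^{-|x-y|^2}$, so
\[
\int_\Omega F(x)\,e^{-|x|^2}e^{2x\cdot y}\,dx=0,\qquad y\in B .
\]
The left-hand side is an entire function of $y\in\mathbb C^n$, hence it
vanishes identically. Taking $y\in i\R^n$ shows that the Fourier transform of
$Fe^{-|x|^2}$, extended by zero, vanishes. Thus $F=0$.
\end{proof}

\end{document}
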